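# Weakly nonlocal inverse recursion operators and the divisor of the multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recursion operators built from a Darboux matrix and a multiplier, which is a rational function of the spectral parameter. We prove that they are Nijenhuis whenever the construction determines them uniquely. Under explicit hypotheses on the Darboux matrix, the poles of the multiplier decide whether the operator is weakly nonlocal, and its zeros decide the same for the inverse. We then find all rational recursion operators of the anisotropic Landau–Lifshitz (Sklyanin) chain, with explicit generators for the weakly nonlocal ones. This chain has a nonconstant weakly nonlocal recursion operator with a weakly nonlocal inverse if and only if the Pell–Abel equation for $x(x+K_1)(x+K_2)(x+K_3)$ has a nontrivial solution.

## 1 Introduction

Our purpose is to explain why some integrable lattices have weakly nonlocal inverse recursion operators and others do not.

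Let $\mathcal F$ be the field of rational functions over $\mathbb C$ of the variables $\mathbf u_m=(u^1_m,\dots,u^N_m)$, $m\in\mathbb Z$. We write $\mathcal S$ for the shift and $\mathbf u=\mathbf u_0$. Subscripts denote shifts only on dependent variables. Difference, or local, operators form the ring $\mathcal D=\mathcal F[\mathcal S,\mathcal S^{-1}]$. Its skew field of fractions $\mathcal Q\subset\mathcal F((\mathcal S^{-1}))$ consists of the rational operators. Tensor products are over $\mathbb C$, and $\star$ denotes the Fréchet derivative.

A matrix $\mathcal R$ over $\mathcal Q$ is a *recursion operator* of $\mathbf u_t=\mathbf F$ if
$$L_{\mathbf F}\mathcal R:=\mathcal R_\star[\mathbf F]-[\mathbf F_\star,\mathcal R]=0 .$$
An operator $\mathcal R=AC^{-1}$, with $A,C$ local, is *Nijenhuis* if $L_{A\mathbf f}\mathcal R=\mathcal R\,L_{C\mathbf f}\mathcal R$ for all $\mathbf f\in\mathcal F^N$. An operator is *weakly nonlocal* if it is a finite sum
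$$A+\sum_i P_i(\mathcal S-1)^{-1}Q_i,\qquad A,P_i,Q_i\ \text{local}.\tag{1}$$

Khanizadeh, Mikhailov and Wang [1] computed recursion operators for a long list of lattices and found that many of the inverses also have the form (1). Their leading example is the Heisenberg lattice. It is the case $h=\frac12(u-v)^2$, $a=1$, $b=0$ of the Landau–Lifshitz (Sklyanin) chain [2, 3]
$$\begin{pmatrix}u\\ v\end{pmatrix}_t=a\mathbf F_++b\mathbf F_-,\qquad
\mathbf F_\pm=\begin{pmatrix}F^u_\pm\\ F^v_\pm\end{pmatrix}=\begin{pmatrix}\dfrac{2h}{u_{\pm1}-v}+h_v\\[3mm] \dfrac{2h}{u-v_{\mp1}}-h_u\end{pmatrix}.\tag{2}$$
Among the questions left open in [1] are the following three: to decide when an inverse is weakly nonlocal, to prove that operators derived from Darboux matrices with a reduction group are Nijenhuis, and to exhibit recursion operators of (2) for anisotropic $h$.

The closest later work is by Carpentier, Mikhailov and Wang [4]. They reduced weak nonlocality to the condition that a denominator has a full kernel, and applied this to individual known operators. They also gave a method for checking the Nijenhuis property of a given operator; see [5] for a further example.

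The multiplier construction goes back to Gürses, Karasu and Sokolov [6]. For Lax matrices polynomial in the spectral parameter, Zhang and Chen [7] sketched a proof of the Nijenhuis property under technical conditions. Recursion operators related by an elliptic curve were found by Demskoi and Sokolov [8] for the continuous Landau–Lifshitz equation, and by Mikhailov and Wang [9] for Adler's equation. We also borrow two ideas: Marvan's link between inverse recursion operators and the adjoint Lax system [10], and the formal diagonalisation of Darboux matrices [11].

Section 2 treats arbitrary rational operators, Section 3 those coming from Darboux matrices, and Section 4 the chain (2). To our knowledge the following results are new:

- a finite test for the full kernel condition of [4] (Proposition 3);
- the Nijenhuis property for any matrix size, spectral curve and finite reduction group (Theorem 4);
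- a criterion for weak nonlocality of an operator and its inverse in terms of the divisor of the multiplier, which does not require computing either operator (Theorem 6);
- all rational recursion operators of the anisotropic chain (2), and the exact set of anisotropies for which a weakly nonlocal one has a weakly nonlocal inverse (Theorem 7).

## 2 Weakly nonlocal operators

For a matrix $\mathcal R$ over $\mathcal Q$ with $m$ rows, let $\operatorname{Pol}\mathcal R$ be the right $\mathcal D$-submodule of $(\mathcal Q/\mathcal D)^m$ generated by its columns. Call a module *trivial* if it is generated by elements fixed by $\mathcal S$. A trivial module is a direct sum of copies of the simple module $\mathcal D/(\mathcal S-1)\mathcal D$, so its submodules are trivial. The fixed elements of $\mathcal Q/\mathcal D$ are the classes of $z(\mathcal S-1)^{-1}$ with $z\in\mathcal F$.

The next lemma restates the criterion of [4] in terms of modules.

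**Lemma 1.** *$\mathcal R$ is weakly nonlocal if and only if $\operatorname{Pol}\mathcal R$ is trivial.*

*Proof.* For (1), the module lies in the one generated by the columns of the $P_i(\mathcal S-1)^{-1}$, which are fixed. Conversely, expressing the columns of $\mathcal R$ through fixed generators gives (1). ∎

**Lemma 2.** *Let $C$ be an invertible matrix depending only on $\mathbf u_0,\dots,\mathbf u_m$. Every solution of $\mathcal S(Z)=CZ$ over $\mathcal F$ depends only on $\mathbf u_0,\dots,\mathbf u_{m-1}$. For $m=0$ it is constant.*

*Proof.* If the highest variable in $Z$ is $\mathbf u_q$ with $q\ge m$, then $\mathbf u_{q+1}$ occurs in $\mathcal S(Z)$ but not in $CZ$. If the lowest is $\mathbf u_q$ with $q<0$, it does not occur in $C^{-1}\mathcal S(Z)=Z$. ∎

The same proof applies if the constants are extended.

**Proposition 3.** *With $C$ as in Lemma 2, put $T=\mathcal S^{-1}(C)\,\mathcal S^{-2}(C)\cdots\mathcal S^{-m}(C)$. Substitute for $\mathbf u_{-m},\dots,\mathbf u_{-1}$ any numbers for which $T$ stays defined and invertible, and call the result $Y$. Then $\mathcal S(Z)=CZ$ has an invertible matrix solution over $\mathcal F$ if and only if $\mathcal S(Y)=CY$.*

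*Proof.* If $Z$ is such a solution, then $T=Z\,\mathcal S^{-m}(Z)^{-1}$. By Lemma 2 the substitution leaves the first factor unchanged and makes the second constant. Hence $Y$ is a solution. The converse is clear. ∎

This decides whether any given inverse is weakly nonlocal. Compute the entries of $\mathcal R^{-1}$ by elimination and write each in lowest terms as $AB^{-1}$. By [4, Theorem 1], the entry is weakly nonlocal exactly when $B$ has a full kernel, that is, when the companion system of $B(y)=0$ has a fundamental matrix over $\mathcal F$. After a shift of the indices, Proposition 3 turns this into one identity of rational functions.

## 3 Darboux matrices and recursion operators

Let $X$ be a compact Riemann surface. Let $\Gamma$ be a finite group of its automorphisms that also acts by automorphisms on $\mathfrak{sl}_n$, $n\geq2$. Put
$$\mathbb K=\mathbb C(X)^\Gamma,\qquad \mathfrak a=(\mathfrak{sl}_n\otimes\mathbb C(X))^\Gamma .$$
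A *Darboux matrix* is an element $M\in GL_n(\mathbb C(X)\otimes\mathcal F)$ such that $\operatorname{Ad}M$ commutes with $\Gamma$.

Let $\Theta=(\Theta_1,\dots,\Theta_N)$, with $\Theta_i\in\mathfrak a\otimes\mathcal D$, be the traceless part of $M_\star M^{-1}$, and put
$$\nabla=\mathcal S-\operatorname{Ad}M .$$
In all matrix products, functions multiply operator entries from the left. The map $\nabla$ is injective on $\mathfrak a\otimes\mathcal Q$, as the highest power of $\mathcal S$ shows.

Up to scalar matrices, the Darboux–Lax representation of $\mathbf u_t=\mathbf F$ reads $\Theta(\mathbf F)=\nabla U$, with $U\in\mathfrak a\otimes\mathcal F$. The recursion relation of [1, Section 3] with multiplier $\mu\in\mathbb K$ reads
$$\Theta\,\mathcal R_\mu=\mu\Theta+\nabla\mathcal B_\mu ,\tag{3}$$
where $\mathcal B_\mu$ is a row of $N$ elements of $\mathfrak a\otimes\mathcal Q$.

**Definition.** The multiplier $\mu$ is *admissible* if (3) has a solution. The matrix $M$ is *non-degenerate* if $\Theta r=\nabla y$, with $r\in\mathcal Q^N$ and $y\in\mathfrak a\otimes\mathcal Q$, implies $r=0$.

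Non-degeneracy says precisely that (3) determines $\mathcal R_\mu$ uniquely.

### 3.1 The Nijenhuis property

**Theorem 4.** *Let $M$ be non-degenerate. The admissible multipliers form a subfield of $\mathbb K$, and $\mu\mapsto\mathcal R_\mu$ is an injective homomorphism. Every $\mathcal R_\mu$ is Nijenhuis, and is a recursion operator of every flow with $\Theta(\mathbf F)=\nabla U$.*

*Proof.* The quotient
$$V=(\mathfrak a\otimes\mathcal Q)/\nabla(\mathfrak a\otimes\mathcal Q)$$
carries commuting actions of $\mathbb K$ and, on the right, of $\mathcal Q$. The map $\Theta$ embeds $\mathcal Q^N$ in $V$. A multiplier is admissible when it preserves this subspace, and it then acts there as $\mathcal R_\mu$. A nonzero $\mu$ is injective on $V$, hence bijective on a finite-dimensional invariant subspace. This proves the first assertion.

Now suppose that $\mathbf F,\mathbf G\in\mathcal F^N$ and $B\in\mathfrak a\otimes\mathcal F$ satisfy
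$$\Theta(\mathbf G)=\mu\,\Theta(\mathbf F)+\nabla B .\tag{4}$$
Let $\partial_{\mathbf F}$ be the evolutionary derivation along $\mathbf F$, extended to $\mathcal Q$. Put $\partial=\partial_{\mathbf G}-\mu\partial_{\mathbf F}$ and $\mathcal L=\partial-\operatorname{ad}\mathcal S(B)$. By (4), $\mathcal L\nabla=\nabla(\partial-\operatorname{ad}B)$. So $\mathcal L$ acts on $V$ and commutes with $\mathbb K$.

The Fréchet derivative of (4) is
$$\partial\Theta+\Theta\mathbf G_\star-\mu\Theta\mathbf F_\star+[\Theta,\nabla B]=\nabla B_\star-[\Theta,MBM^{-1}].$$
Thus $\mathcal L\Theta=-\Theta\mathbf G_\star+\mu\Theta\mathbf F_\star$ in $V$. It follows that $\mathcal L$ preserves $\Theta\mathcal Q^N$ and acts on $\mathcal Q^N$ as
$$(\partial_{\mathbf G}-\mathbf G_\star)-\mathcal R_\mu(\partial_{\mathbf F}-\mathbf F_\star).$$
This map commutes with $\mathcal R_\nu$ for every admissible $\nu$, which gives
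$$L_{\mathbf G}\mathcal R_\nu=\mathcal R_\mu L_{\mathbf F}\mathcal R_\nu .\tag{5}$$
The case $\mathbf F=0$ is the recursion property.

Finally, write $\mathcal R_\mu=AC^{-1}$ and choose $0\ne D\in\mathcal D$ so that $\mathcal B_\mu CD$ is local. For $\mathbf f=D\mathbf g$, relation (3) gives (4) with $\mathbf F=C\mathbf f$ and $\mathbf G=A\mathbf f$. By (5), the expression $L_{A\mathbf f}\mathcal R_\mu-\mathcal R_\mu L_{C\mathbf f}\mathcal R_\mu$ vanishes for such $\mathbf f$.

The terms containing $\mathbf f_\star$ cancel in this expression. Each coefficient of its expansion in $\mathcal S^{-1}$ is therefore a difference operator applied to $\mathbf f$. A difference operator that vanishes on the image of $D$ is zero. ∎

### 3.2 Zeros and poles of the multiplier

From now on $M$ is *ultralocal*: it depends only on $\mathbf u_0$. Most matrices listed in [1] become ultralocal after a shift of one dependent variable.

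We call $M$ *irreducible* if the maps $\operatorname{Ad}M(\mathbf c)$, $\mathbf c\in\mathbb C^N$, act irreducibly on $\mathfrak{sl}_n$ over the algebraic closure of $\mathbb C(X)$.

For $n=2$ it suffices that the $M(\mathbf c)$ have no common eigenvector and span a space of dimension at least three. Indeed, a proper invariant subspace or its orthogonal complement is a line, spanned by some $Z$. If $Z$ is nilpotent, its kernel is a common eigenvector. Otherwise $MZ=\pm ZM$ with a fixed sign, which confines $M$ to a plane.

**Lemma 5.** *Let $M$ be irreducible and non-degenerate.*

*(a) The map $\nabla$ is injective on $\mathfrak a\otimes(\mathcal Q/\mathcal D)$.*

*(b) The $(\mathbb K,\mathcal Q)$-bimodule $V$ is simple, and its endomorphisms are the multiplications by $\mathbb K$.*

*Proof.* Put $W=(\mathfrak a\otimes\mathcal D)/\nabla(\mathfrak a\otimes\mathcal D)$. It is identified with $\mathfrak a\otimes\mathcal F$, and right multiplication by $\mathcal S$ becomes $\tau=\operatorname{Ad}M\circ\mathcal S^{-1}$.

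Let $W'$ be a sub-bimodule. It is finitely generated over the Noetherian ring $\mathbb K\otimes\mathcal F$, so it is stable under $\partial/\partial u^i_m$ for large $|m|$. Since $\tau W'=W'$ and $M$ is ultralocal, stability for $m$ and for $m+1$ are equivalent when $m\ne0$. Hence $W'$ is stable under all partial derivatives.

Differentiating reduced echelon bases shows that $W'=\mathfrak a'\otimes\mathcal F$ for a $\mathbb K$-subspace $\mathfrak a'$. This subspace is invariant under all $\operatorname{Ad}M(\mathbf c)$, so it is $0$ or $\mathfrak a$. Thus $W$ is simple.

An endomorphism of $W$ is a matrix over $\mathbb K\otimes\mathcal F$ commuting with $\tau$. By Lemma 2 it is independent of the dependent variables. By Schur's lemma it lies in $\mathbb K$.

The image of $W$ spans $V\neq0$ over $\mathcal Q$, so $W\to V$ is injective. This gives (a). Clearing denominators shows that a nonzero sub-bimodule of $V$ meets $W$, and so equals $V$. For an endomorphism $\varphi$ of $V$, the sub-bimodule $W\cap\varphi^{-1}W$ is nonzero for the same reason. Hence $\varphi$ preserves $W$, which gives (b). ∎

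**Definition.** Let $p\in X$ have local parameter $\zeta$.

- The point $p$ is *ordinary* if, after multiplication by a scalar function on $X$, the matrix $M$ is regular and invertible at $p$, and no nonzero constant traceless matrix commutes with $M(p)$.
- The point $p$ is *split* if $\Lambda=\mathcal S(\Phi)^{-1}M\Phi$ is diagonal for some $\Phi\in GL_n(\mathcal F[[\zeta]])$.

At an ordinary point $\nabla$ preserves the order in $\zeta$, because $\nabla_p=\mathcal S-\operatorname{Ad}M(p)$ is injective on $\mathfrak{sl}_n\otimes\mathcal Q$.

At a split point, in the basis $\Phi$, the map $\nabla$ multiplies matrix entries by the nonzero elements $\mathcal S-\Lambda_i/\Lambda_j$ of the skew field $\mathcal Q((\zeta))$. So it is injective on Laurent series. Differentiating $M=\mathcal S(\Phi)\Lambda\Phi^{-1}$ gives $\Theta=\nabla\beta$, where
$$\beta=\text{traceless part of }\ \Phi_\star\Phi^{-1}+\Phi\big[(\mathcal S-1)^{-1}(\ln\Lambda)_\star\big]\Phi^{-1}.\tag{6}$$
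The series $\beta$ has no pole, and all its coefficients are weakly nonlocal.

For $n=2$, a point is split if the rescaled matrix has rank one there, $M(p)=\xi\eta$, with $\eta\,\mathcal S^{-1}(\xi)\neq0$. Take $\mathcal S^{-1}(\xi)$ and a vector in $\ker\eta$ as the columns of $\Phi(p)$. This gives $\operatorname{diag}(\rho,0)+O(\zeta)$ with $\rho\neq0$. A further factor $1+\zeta^mT$ changes the off-diagonal entries of order $m$ by $\rho T_{12}$ and $-\rho\,\mathcal S(T_{21})$, so they can be removed in turn.

The elements of $\mathfrak a$ without poles form the space $\mathfrak a_0=\mathfrak{sl}_n^\Gamma$. We call $M$ *normalised* if there is a $\mathbb C$-linear map $\ell$, from the constant terms at finitely many split points to $\mathfrak a_0$, which is the identity on $\mathfrak a_0$ and annihilates $\beta$. This is automatic if $\mathfrak a_0=0$.

**Theorem 6.** *Let $M$ be ultralocal and let $\mu$ be admissible.*

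*(i) If $M$ is irreducible and non-degenerate and $\mathcal R_\mu$ is weakly nonlocal, then $\mu$ has no pole at an ordinary point.*

*(ii) Suppose that every point is ordinary or split, that $M$ is normalised, and that $\Theta_1,\dots,\Theta_N$ are linearly independent over $\mathcal F$. Then $M$ is non-degenerate, and $\mathcal R_\mu$ is weakly nonlocal whenever $\mu$ has no pole at an ordinary point.*

*Hence, for irreducible $M$ as in (ii), $\mathcal R_\mu$ and $\mathcal R_\mu^{-1}$ are both weakly nonlocal if and only if $\mu$ has neither zeros nor poles at ordinary points.*

*Proof.* (i) By (3), $\nabla\mathcal B_\mu$ is weakly nonlocal. Lemma 5(a) gives $\operatorname{Pol}\mathcal B_\mu\simeq\operatorname{Pol}\nabla\mathcal B_\mu$. So $\mathcal B_\mu$ is weakly nonlocal by Lemma 1, and so are its Laurent coefficients.

Suppose that $\mu$ has a pole at an ordinary point $p$. We have $\Theta(p)\ne0$. Otherwise $M(p)$ would be proportional to a constant matrix, and would commute with a nonzero traceless one. The leading coefficient $b$ of $\mathcal B_\mu$ at $p$ therefore satisfies
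$$\nabla_p b=c\,\Theta(p),\qquad 0\ne c\in\mathbb C .$$

The operator $b$ is not local. Indeed, $\nabla_p$ of a nonzero local operator contains two different powers of $\mathcal S$, while $\Theta(p)$ contains only $\mathcal S^0$. Hence $\operatorname{Pol}b$ contains the class of $Z(\mathcal S-1)^{-1}$ for some $0\ne Z\in\mathfrak{sl}_n\otimes\mathcal F$.

Since $\nabla_p$ annihilates $\operatorname{Pol}b$, we get $\mathcal S(Z)=M(p)ZM(p)^{-1}$. By Lemma 2, $Z$ is constant and commutes with $M(p)$. This is a contradiction.

(ii) The row $\Theta$ has a left inverse with coefficients in $\mathcal F$. Let $\Theta r=\nabla y$. Then $y$ is regular at ordinary points, and $y=\beta r$ is regular at split points. Hence $y=\ell(y)=\ell(\beta)r=0$, and so $r=0$.

Now let $\mu$ be regular at ordinary points. Then so is $\mathcal B_\mu$, and at split points
$$\mathcal B_\mu=\beta\mathcal R_\mu-\mu\beta .\tag{7}$$
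Thus $\mathcal B_\mu$ and $-\mu\beta$ have the same principal parts and the same value of $\ell$. These data are weakly nonlocal, and they determine an element of $\mathfrak a$ uniquely and $\mathbb C$-linearly. So $\mathcal B_\mu$ is weakly nonlocal. Applying the left inverse of $\Theta$ to (3) shows that $\mathcal R_\mu$ is weakly nonlocal.

The last assertion follows from $\mathcal R_\mu^{-1}=\mathcal R_{1/\mu}$. ∎

In particular, under the hypotheses of (i), a nonconstant multiplier can give two mutually inverse weakly nonlocal operators only if there are at least two orbits of non-ordinary points.

**Example.** The Ablowitz–Ladik matrix $M=\begin{pmatrix}\lambda&u\\ v&\lambda^{-1}\end{pmatrix}$ is irreducible. The reduction is $\lambda\mapsto-\lambda$ combined with conjugation by $\sigma_3=\operatorname{diag}(1,-1)$. The points $0$ and $\infty$ are split, and all others are ordinary.

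The values of $\beta$ at $0$ and $\infty$ are $\pm\frac12\sigma_3(\mathcal S-1)^{-1}(\ln(1-uv))_\star$. So the mean of the $\sigma_3$-components serves as $\ell$. An admissible $\mu$ therefore gives a weakly nonlocal operator exactly when $\mu\in\mathbb C[\lambda^2,\lambda^{-2}]$. This agrees with the weakly nonlocal inverse recorded in [1, Section 4.12].

## 4 The Landau–Lifshitz (Sklyanin) chain

Let $K_1,K_2,K_3$ be distinct nonzero complex numbers. Let $\sigma_j$ be the Pauli matrices, and let $(j,k,l)$ denote a permutation of $(1,2,3)$. Define constants $c_m$ and $J_j$ by
$$\sqrt{(1+K_1\zeta)(1+K_2\zeta)(1+K_3\zeta)}=\sum_{m\ge0}c_m\zeta^m,\qquad c_0=1,\qquad J_j=\tfrac12(c_1-K_j).$$

- **Equation.** It is (2), with $(a,b)\neq(0,0)$ and
$$h=\sum_jK_j\pi_j^2,\qquad \pi_1=\frac{1-uv}{2},\quad \pi_2=\frac{1+uv}{2i},\quad \pi_3=\frac{u+v}{2}.$$
The extra factor $i$ in the function $h$ of [1] is absorbed in $a,b$.

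- **Spectral curve.** Let $X$ be the Riemann surface of the three functions $\lambda_j=\sqrt{1+K_j\zeta}$. The $j$-th nontrivial element of $\Gamma\simeq\mathbb Z_2\times\mathbb Z_2$ changes the signs of $\lambda_k,\lambda_l$ and conjugates matrices by $\sigma_j$. Then $\mathbb K=\mathbb C(x,w)$, where $x=1/\zeta$ and $w=\lambda_1\lambda_2\lambda_3/\zeta^2$ satisfy
$$w^2=\Delta(x):=x(x+K_1)(x+K_2)(x+K_3).$$
This elliptic curve has two points at infinity, $p_\pm$, represented on $X$ by $\zeta=0$, $\lambda_1=\lambda_2=\lambda_3=\pm1$.

- **Darboux matrix** (a form of Sklyanin's matrix [2, 3]):
$$M=\frac{v-u}{2}\,I+\sum_j\lambda_j\pi_j\sigma_j,\qquad \det M=-\zeta h .$$

- **Involution.** Let $\iota$ exchange $u_m\leftrightarrow v_m$ and change the signs of all $\lambda_j$. On objects indexed by the two dependent variables it also exchanges the two indices. Then $\iota M=-M$, $\iota\mathbf F_\pm=-\mathbf F_\mp$ and $\iota p_\pm=p_\mp$. By (3), $\iota\mathcal R_\mu=\mathcal R_{\iota\mu}$.

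- **Recursion operator.** Put $f_+=\ln\dfrac{h}{(u_1-v)^2}$ and $f_-=\iota f_+$. Then
$$2\mathcal R_x=\begin{pmatrix}A_1&A_2\\ \iota A_2&\iota A_1\end{pmatrix}+\mathbf F_+(\mathcal S-1)^{-1}f_{+\star}-\mathbf F_-(\mathcal S-1)^{-1}f_{-\star},\tag{8}$$
where
$$A_1=-\frac{2h}{(u_1-v)^2}\mathcal S+\frac{2h_u}{u_1-v}+h_{uv}-c_1-\frac{2h}{(u_{-1}-v)^2}\mathcal S^{-1},$$
$$A_2=\frac{2h}{(u_1-v)^2}+\frac{2h}{(u_{-1}-v)^2}+\frac{2h_v}{u_1-v}.$$
A second generator is given in (15).

**Theorem 7.** *For this chain the following hold.*

*(i) The rational recursion operators are exactly the $\mathcal R_\mu$ with $\mu\in\mathbb C(x,w)$. All of them are Nijenhuis.*

*(ii) $\mathcal R_\mu$ is weakly nonlocal if and only if $\mu\in\mathbb C[x,w]$.*

*(iii) The following conditions are equivalent:*

1. *Some nonconstant weakly nonlocal recursion operator has a weakly nonlocal inverse.*
2. *The equation $P^2-\Delta Q^2=1$ has a solution in polynomials in $x$ with $Q\neq0$.*
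3. *The divisor class of $p_+-p_-$ has finite order.*
4. *$H_m:=\det(c_{i+j+1})_{i,j=1}^{m-1}$ vanishes for some $m\ge2$.*

*In that case the operators in condition 1 are constant multiples of integer powers of a single operator.*

The proof occupies Sections 4.1–4.4.

### 4.1 Local expansions

The functions $v-u,\pi_1,\pi_2,\pi_3$ are linearly independent. So the values of $M$ span all $2\times2$ matrices, and $M$ is irreducible.

At a point with $\zeta\neq0$ the matrix is invertible; at $\zeta=\infty$ we first divide it by $\lambda_1$. Its values there span a space containing at least two Pauli matrices. All these points are therefore ordinary. Also $\mathfrak a_0=0$, so $M$ is normalised.

Put $\xi(s)=(s,1)^T$ and $\eta(s)=(1,-s)$. We identify a traceless matrix $B$ with the quadratic polynomial $B[s]=\eta(s)B\xi(s)$. Its derivative $B'[s]$ is $-2$ times the second component of $B\xi(s)$. Near $p_+$,
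$$\eta(r)M\xi(s)=(v-r)(s-u)+\zeta\sum_jK_j\,\pi_j(u,v)\,\pi_j(s,r)+O(\zeta^2).$$

Thus $M(p_+)=\xi(v)\eta(u)$, and $p_+$ is split. We may take $\Phi=(\xi(\psi),\xi(\phi))$. The series $\phi$ and $\psi$ both solve $\eta(\mathcal S(s))M\xi(s)=0$, which gives
$$\phi=u+\tfrac12\zeta F^u_++O(\zeta^2),\qquad \mathcal S(\psi)=v-\tfrac12\zeta F^v_++O(\zeta^2).\tag{9}$$

Let $\beta^+$ be the series (6) at $p_+$. It satisfies $\beta^+\xi(\phi)=\xi(\phi)_\star+\xi(\phi)c$, where $2(\mathcal S-1)c=(2\ln\Lambda_2-\ln\det M)_\star$, and similarly for $\psi$. Moreover $\det M/\Lambda_2=M_{11}-M_{21}\mathcal S(\phi)$. Hence $\beta^+$ is the quadratic determined by
$$\beta^+[\phi]=\phi_\star,\qquad\beta^+[\psi]=\psi_\star,\qquad(\beta^+)'[\phi]=-(\mathcal S-1)^{-1}f_\star,\tag{10}$$
where
$$f=\ln h-2\ln\big(M_{11}-M_{21}\mathcal S(\phi)\big)=f_++O(\zeta).$$
At $p_-$ we have $\beta^-=\iota\beta^+$.

The adjugate of $M(p_+)$ is $-\xi(u)\eta(v)$. So for $y$ regular at $p_+$,
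$$\nabla y=-\frac{\xi(v)\eta(v)}{\zeta h}\;y(p_+)[u]+O(1).\tag{11}$$
The same formula holds at $p_-$ with $u$ and $v$ exchanged. Taking $y=\beta^\pm$ shows that $\Theta_1$ has a pole only at $p_+$ and $\Theta_2$ only at $p_-$, so they are independent. All hypotheses of Theorem 6 hold.

The functions $e^\pm_j=(\lambda_k\lambda_l\pm\lambda_j)/(2\zeta)$ are regular for $\zeta\ne0$, and
$$e_j^\pm=\zeta^{-1}+\tfrac12c_1+O(\zeta)\ \text{ at }p_\pm,\qquad e_j^\pm=J_j+J_kJ_l\,\zeta+O(\zeta^2)\ \text{ at }p_\mp .\tag{12}$$
The elements $\zeta^{-m}e^\pm_j\sigma_j\in\mathfrak a$, $m\geq0$, show that any principal parts at $p_\pm$ are realised by an element of $\mathfrak a$ with no other poles. This element is unique because $\mathfrak a_0=0$.

Define linear maps by $\mathbf J\sigma_j=J_j\sigma_j$ and $\mathbf J^\sharp\sigma_j=J_kJ_l\sigma_j$. A check on $B=\sigma_1,\sigma_2,\sigma_3$ gives
$$2(\mathbf JB)[u]=h_{vv}B[v]-h_vB'[v]+hB'',\tag{13}$$
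and likewise with $u$ and $v$ exchanged.

### 4.2 The Lax representation and the multipliers

The series $E=\frac12\Phi\sigma_3\Phi^{-1}$ at $p_+$ satisfies $\nabla E=0$ and
$$E[s]=\frac{(s-\phi)(s-\psi)}{\phi-\psi}.$$
Let $U\in\mathfrak a\otimes\mathcal F$ have the principal part of $2E/\zeta$ at $p_+$ and no other poles. By (9), (12) and (13),
$$(U-2E/\zeta)(p_+)[u]=F_+^u,\qquad U(p_-)[v]=2\big(\mathbf JE(p_+)\big)[v]=F^v_+ .$$
By (11), $\nabla U-\Theta(\mathbf F_+)$ has no poles and so vanishes. Applying $\iota$ gives the representation of $\mathbf F_-$.

Now let $\mu\in\mathbb C[x,w]$. Choose $\mathcal B$ with no poles other than $p_\pm$ so that $\mathcal B+\mu\beta^\pm$ is regular at $p_\pm$. Denote its value there by $C^\pm$, and put
$$\mathcal R=\begin{pmatrix}C^+[u]\\ C^-[v]\end{pmatrix}.\tag{14}$$
Near $p_\pm$ we have
$$\mu\Theta+\nabla\mathcal B-\Theta\mathcal R=\nabla(\mathcal B+\mu\beta^\pm-\beta^\pm\mathcal R),$$
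which is regular by (10), (11) and (14). The left side has no other poles, so it vanishes.

Thus $\mu$ is admissible and $\mathcal R_\mu=\mathcal R$. By Theorem 4, all of $\mathbb K$ is admissible, and every $\mathcal R_\mu$ is a Nijenhuis recursion operator of (2).

### 4.3 Two generators

Write $\beta^\pm=\beta^\pm_0+\zeta\beta^\pm_1+\cdots$ and $\gamma_\pm=-(\mathcal S-1)^{-1}f_{\pm\star}$.

For $\mu=x$, the expansions (12) give $C^+=\beta_1^+-\frac12c_1\beta_0^+-\mathbf J\beta_0^-$. From (9), (10) and (13),
$$\beta_0^+[u]=u_\star,\qquad 2\beta_1^+[u]=F^u_{+\star}-F^u_+\gamma_+,$$
$$2(\mathbf J\beta_0^-)[u]=h_{vv}v_\star+\frac{2h\,(u_{-1}-v)_\star}{(u_{-1}-v)^2}-F^u_-\gamma_- .$$
This yields the first row of (8). The second follows by applying $\iota$.

The ring $\mathbb C[x,w]$ is generated by $x$ and
$$\nu=\tfrac12(w+x^2+c_1x+c_2).$$
The function $\nu$ vanishes at $p_-$ and has principal part $\zeta^{-2}+c_1\zeta^{-1}$ at $p_+$. By (12), the function $(\zeta^{-1}+\frac12c_1)e_j^+-J_je_j^-$ has the same principal part at $p_+$ and takes the value $J_kJ_l$ at $p_-$.

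Hence $\mathcal B_\nu(p_-)=-Z$, where $Z=\mathbf J\beta_1^++\mathbf J^\sharp\beta_0^+$. Evaluating (7) at $p_-$, for $s=u_{-1}$ and $s=v$, gives
$$\mathcal R_\nu=-\begin{pmatrix}\mathcal S\circ Z[u_{-1}]\\ Z[v]\end{pmatrix}.\tag{15}$$
The coefficients $\beta_0^+$ and $\beta_1^+$ are given explicitly by (9) and (10).

As a check, put $K_1=K_2=K_3=2$ in (8), so that $h=\frac12(u-v)^2$. The right side becomes $-(\mathcal R+\mathcal R^{-1}+2)$, where $\mathcal R$ is the operator of the Heisenberg lattice in [1, Section 4.17].

### 4.4 Completion of the proof of Theorem 7

*Part (i).* It remains to show that there are no other recursion operators. Using $\iota$, we may assume $a\neq0$. Put $\alpha_\pm=e^{f_\pm}$. The leading terms are
$$(a\mathbf F_++b\mathbf F_-)_\star=\operatorname{diag}(d_1,d_2)\,\mathcal S+\cdots,\qquad d_1=-2a\alpha_+,\quad d_2=2b\alpha_-,$$
$$\mathcal R_x=-\operatorname{diag}(\alpha_+,\alpha_-)\,\mathcal S+\cdots .$$

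Consider a formal recursion operator $r\mathcal S^m+\cdots$ over $\mathcal F((\mathcal S^{-1}))$. Its leading coefficient satisfies
$$d_i\,\mathcal S(r_{ij})=r_{ij}\,\mathcal S^m(d_j).$$
So $r_{11}$ is determined up to a constant factor.

We claim that $r_{12}=r_{21}=0$. This is immediate if $b=0$. Otherwise, add up the multiplicities of the factors $u_{q+1}-v_q$ over all $q\in\mathbb Z$. The sum is $0$ for any quotient $\mathcal S(g)/g$, it is $-2$ for $d_1$, and it is $0$ for $d_2$. This proves the claim.

Now form the series
$$T=\mathcal R_{w/x^2}\prod_j(1+K_j\mathcal R_x^{-1})^{-1/2}.$$
It is a formal recursion operator, commutes with all $\mathcal R_\mu$, and satisfies $T^2=1$. Its leading coefficient is diagonal, so $T$ has order zero and the diagonal entries of that coefficient are $\pm1$. Since $\iota T=-T$, these entries have opposite signs. For a suitable sign we obtain an idempotent
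$$\Pi=\tfrac12(1\pm T)=\operatorname{diag}(1,0)+O(\mathcal S^{-1}).$$

Let $\mathcal R$ be any rational recursion operator. The leading coefficient of $\mathcal R\Pi$ is diagonal and has zero second column. It is therefore a constant multiple of the leading coefficient of some $\mathcal R_x^m\Pi$. Subtracting and repeating, we find that $\mathcal R\Pi$ is a Laurent series in $\mathcal R_x^{-1}$ with constant coefficients, times $\Pi$. Hence $[\mathcal R,\mathcal R_\mu]\Pi=0$ for all $\mu$.

By Lemma 5(b), $\Theta$ identifies $\mathcal Q^2$ with the simple bimodule $V$. The rational rows annihilated by $\Pi$ form a proper subspace stable under all $\mathcal R_\mu$. Its annihilator is a nonzero sub-bimodule of $V$, so the subspace is zero.

Thus $\mathcal R$ commutes with every $\mathcal R_\mu$. By Lemma 5(b) again, it is one of them.

*Part (ii).* This is Theorem 6, because $\mathbb C[x,w]$ is the ring of functions regular away from $p_\pm$.

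*Part (iii).* By (i) and (ii), the operators in condition 1 correspond to the nonconstant units $P+Qw$ of $\mathbb C[x,w]$. An element is a unit when its norm $P^2-\Delta Q^2$ is a nonzero constant. Equivalently, its divisor is a multiple of $p_+-p_-$. This proves the equivalence of conditions 1–3, and shows that the units modulo constants form a cyclic group.

Condition 4 is the classical criterion of Cayley [12], and we recall the argument. The divisor of $P+Qw$ equals $m(p_--p_+)$ exactly when $Q\ne0$, $\deg Q\le m-2$ and
$$P-Q\sum_{q\geq0} c_qx^{2-q}=O(x^{-m}).$$
The coefficients of $x^{-1},\dots,x^{1-m}$ give a square homogeneous linear system for $Q$, whose determinant is $H_m$. ∎

### 4.5 Examples

**An inverse exists.** We have $H_2=c_3=-4J_1J_2J_3$, which vanishes when one $K_j$ is the sum of the other two. In general $4\nu\,\iota(\nu)=c_2^2-2c_3x$. For $K_3=K_1+K_2$ we get $c_2=\frac12K_1K_2$, so the operator (15) has the weakly nonlocal inverse
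$$\mathcal R_\nu^{-1}=\frac{16}{K_1^2K_2^2}\;\iota\mathcal R_\nu .$$

**No inverse exists.** Take $(K_1,K_2,K_3)=(1,2,4)$. With $z=8\zeta$ and $y=8\lambda_1\lambda_2\lambda_3$ the curve becomes
$$y^2=(z+2)(z+4)(z+8),\qquad p_\pm=(0,\pm8).$$
The point $p_+-p_-=2p_+$ has $z=-7/4$. By the Nagell–Lutz theorem [13], rational torsion points of this curve have integer coordinates, so this point has infinite order. No nonconstant weakly nonlocal recursion operator of this chain has a weakly nonlocal inverse.

It follows that no $H_m$ vanishes identically. The anisotropies that admit an inverse therefore lie on a countable union of curves in the projective plane $(K_1:K_2:K_3)$.

**Rational anisotropy.** If the $K_j$ are rational, the curve has all its 2-torsion over $\mathbb Q$. By Mazur's theorem [13], its rational torsion group is then $\mathbb Z_2\times\mathbb Z_{2q}$ with $q\le4$. So $2p_+$ has order at most four or infinite order, and condition 4 reduces to $H_2H_3H_4=0$.

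## 5 Conclusion

For the Darboux matrices of Theorem 6, a weakly nonlocal recursion operator with a weakly nonlocal inverse corresponds to an admissible multiplier whose divisor is supported at the split points. On a rational curve, any two distinct points support the divisor of a function. On an elliptic curve this requires a torsion condition. For the Sklyanin chain that condition is necessary and sufficient among all rational recursion operators, so the inverse found in [1] for the Heisenberg lattice has no counterpart at general anisotropy.

Theorem 4 needs only non-degeneracy. Theorem 6 does not cover matrices that are not ultralocal, or poles at points that are neither ordinary nor split; there Proposition 3 still decides each individual operator. We have not studied the Hamiltonian structures associated with (8) and (15).

## References

1. F. Khanizadeh, A. V. Mikhailov, J. P. Wang, Darboux transformations and recursion operators for differential-difference equations, *Theor. Math. Phys.* 177 (2013) 1606–1654; arXiv:1305.0588.
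2. E. K. Sklyanin, Some algebraic structures connected with the Yang–Baxter equation, *Funct. Anal. Appl.* 16 (1982) 263–270.
3. V. E. Adler, Discretizations of the Landau–Lifshitz equation, *Theor. Math. Phys.* 124 (2000) 897–908.
4. S. Carpentier, A. V. Mikhailov, J. P. Wang, Rational recursion operators for integrable differential-difference equations, *Commun. Math. Phys.* 370 (2019) 807–851; arXiv:1805.09589.
5. E. Peroni, J. P. Wang, Hamiltonian and recursion operators for a discrete analogue of the Kaup–Kupershmidt equation, arXiv:2306.14869.
6. M. Gürses, A. Karasu, V. V. Sokolov, On construction of recursion operators from Lax representation, *J. Math. Phys.* 40 (1999) 6473–6490.
7. D.-J. Zhang, D.-Y. Chen, Hamiltonian structure of discrete soliton systems, *J. Phys. A* 35 (2002) 7225–7241.
8. D. K. Demskoi, V. V. Sokolov, On recursion operators for elliptic models, *Nonlinearity* 21 (2008) 1253–1264; arXiv:nlin/0607071.
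9. A. V. Mikhailov, J. P. Wang, A new recursion operator for Adler's equation in the Viallet form, *Phys. Lett. A* 375 (2011) 3960–3963.
10. M. Marvan, Reducibility of zero curvature representations with application to recursion operators, arXiv:nlin/0306006; On the spectral parameter problem, arXiv:0804.2031.
11. A. V. Mikhailov, Formal diagonalisation of Lax–Darboux schemes, *Model. Anal. Inform. Sist.* 22 (2015) 795–817.
12. P. Griffiths, J. Harris, On Cayley's explicit solution to Poncelet's porism, *Enseign. Math.* 24 (1978) 31–40.
13. J. H. Silverman, J. Tate, *Rational Points on Elliptic Curves*, Springer, 1992, Chapter II.
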